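\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Copy}{Copy}
\DeclareMathOperator{\Fill}{Fill}

\title{Rich board, poor Maker: biased vertex games and the Duffus--\L{}uczak--R\"odl conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies a game in which two players divide up the vertices of a graph. Maker takes one vertex per turn and Breaker takes $b$. Duffus, \L{}uczak and R\"odl conjectured that, for every $b$, a large enough chromatic number lets Maker build a subgraph of large chromatic number. I show that this is false. There are graphs of arbitrarily large chromatic number on which Breaker, with $b=2$, keeps Maker's subgraph $3$-colourable, and even homomorphic to any prescribed odd cycle. This decides every case of the conjecture except the one asking whether Maker can always claim an odd cycle.
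\end{abstract}

A large chromatic number is hard to destroy by dividing up vertices. If a graph needs $k$ colours and its vertices are split into three sets, then one of the sets needs at least $k/3$ colours. A random third of the vertices also needs $k/3$ colours on average. It is natural to expect that a player who picks a third of the vertices herself, in competition with an opponent, can at least make her share need many colours.

\citet{DLR} conjectured that she can, however many vertices her opponent takes per turn, provided that the chromatic number of the whole graph is large enough. This is easy when the two players take one vertex each. To my knowledge it has remained open whenever the opponent takes two or more and she is asked for anything beyond a single edge.

This paper shows that the conjecture fails as soon as the opponent takes two vertices per turn. On suitable graphs, of chromatic number as large as we like, he holds her to three colours. He can also force her graph to map homomorphically to an odd cycle of any prescribed length, which makes it very nearly bipartite.

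The construction has many \emph{scenarios}. A scenario switches off some of the vertices and supplies a $3$-colouring of the rest. The opponent's aim is to keep one scenario available in which none of her vertices is switched off. The switched-off sets are unions of nested blocks, so he has to fight at many levels at once. But each of her moves needs an answer at only one level, and two vertices are enough to give that answer.

The same nesting makes the chromatic number large. Any short list of scenarios leaves some block switched off in all of them. And I add enough vertices that a colouring with few colours would have to rely, at each level, on a short list of scenarios. We can then move down through the blocks, always entering one that the current list has switched off. A sufficiently long descent gives a contradiction.

\subsection*{Related Literature}

Biased positional games were introduced by \citet{CE}, and \citet{HKSS} survey the area. The closest work to this paper is \citet{DLR}, who pose the conjecture, and \citet{Ferber}, who study its first non-trivial case. The latter show that Maker can claim an odd cycle on large graphs that have both high chromatic number and minimum degree linear in the number of vertices. I use their formulation of the conjecture.

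A second strand of work asks which subgraphs inherit a large chromatic number. \citet{BKN} study random subgraphs. \citet{Steiner} shows that short odd cycles can always be avoided. Kohlmeyer and Kruer show that four-cycles cannot; see \citet{NW} for an exposition and a sharpening. In my setting the subgraph is induced, and an opponent helps to determine it.

The proofs borrow from two further sources. First, Breaker's strategy at a single level is the box game of \citet{CE}, and the switched-off sets are an iterated version of the `tribes' of \citet{BL}. Second, the lower bound uses methods from the hardness of approximate colouring. Taking one vertex for each function on a set of labels, and decoding a colouring into influential labels, is standard there \citep{DMR}. My only analytic input is the junta theorem of \citet{Friedgut}, in the form for Lipschitz functions due to \citet{Austin}. The scheme of the lower bound follows \citet{OpenAI}: phases on a circle, Austin's theorem, a Ramsey argument over layers, and layers mixed with geometrically distributed weights.\footnote{I cite that preprint from memory. I rely on none of its statements, and prove in full the version of the scheme that is needed here.} What this paper adds is a graph on which both methods can be run. That requires a defence whose bias does not grow with the number of levels, and a decoding argument that allows vertices to be switched off.

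\paragraph{A Roadmap.} Section \ref{sec:model} describes the game and builds the graphs. Section \ref{sec:results} gives the results. Section \ref{sec:interpretation} explains some features of the construction, and Section \ref{sec:general} extends it to random failures. Section \ref{sec:conclusion} concludes. The proofs are in Appendix \ref{sec:proofs}.

\section{Model}\label{sec:model}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$.

\paragraph{Players, Actions, Timing.} There are two players, Maker (she) and Breaker (he), and a graph $G$. They alternate turns, with Maker first. On her turn Maker claims one unclaimed vertex. On his turn Breaker claims $b$ unclaimed vertices, or all that remain if there are fewer. The number $b$ is the \emph{bias}. The game ends when every vertex is claimed. \emph{Maker's graph} is the subgraph of $G$ induced by her vertices.

\paragraph{Objective.} Maker wants her graph to need more than $t$ colours.

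\begin{conj*}[\citealp{DLR}]
For all positive integers $t$ and $b$ there is a $k$ such that, on every graph $G$ with $\chi(G)\geq k$, Maker can ensure against bias $b$ that her graph is not $t$-colourable.
\end{conj*}

\paragraph{Phases and scenarios.} Fix an integer $h\geq1$, and let $M=8h+4$. Let $\T=\mathbb{R}/\mathbb{Z}$ be the circle, with $\|\cdot\|$ the distance to zero. Let $\Gamma\subset\T$ be the $M$ multiples of $1/M$.

\begin{defn}[Board]
A board $\B$ consists of a finite set $V$ of vertices, a finite non-empty set $X$ of scenarios and, for each $v\in V$, a non-empty set $D_v\subseteq X$ and a function $f_v:D_v\to\Gamma$. In its graph $G(\B)$, distinct vertices $u$ and $v$ are adjacent if and only if
\begin{align}\label{eq:edges}
\big\|f_u(x)-f_v(x)-\tfrac12\big\|\leq \tfrac{2}{M}\qquad\text{for all }x\in D_u\cap D_v.
\end{align}
\end{defn}

When $x\in D_v$, I say that $v$ is \emph{present} in $x$, with \emph{phase} $f_v(x)$. So two vertices are adjacent if their phases are nearly opposite whenever both are present. Each scenario therefore colours the vertices that are present in it.

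\begin{rem}\label{rem:cycle}
The vertices present in any one scenario induce a graph with a homomorphism to the cycle $C_{2h+1}$. In particular, they induce a $3$-colourable graph.
\end{rem}

\paragraph{Building the board.} I use two operations on a board $\B$ with vertices $V$ and scenarios $X$.

The board $\Copy(\B)$ consists of $a=3^{|V|}+1$ copies of $\B$. Its vertex set is $[a]\times V$. Its scenarios are the tuples $x=(x_1,\dots,x_a)\in(X\cup\{\bot\})^a$ that have \emph{at least one} entry equal to $\bot$. Copy $i$ is \emph{off} in $x$ if $x_i=\bot$, and is \emph{on} otherwise. The vertex $(i,v)$ is present in $x$ if and only if $x_i\in D_v$, and its phase is then $f_v(x_i)$.

The board $\Fill(\B)$ keeps the vertices and scenarios of $\B$. It adds one new vertex for every function $f:X\to\Gamma$. This vertex is present in every scenario $x$, with phase $f(x)$.

Let $\B_1$ be the result of filling the board that has one scenario and no vertices. Given a positive integer $L$, let
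\begin{align}
\B_{j+1}=\Fill\big(\Copy^{L}(\B_j)\big),
\end{align}
where $\Copy^L$ means applying $\Copy$ a total of $L$ times. The game will be played on $G(\B_n)$.

\section{Play on the Board}\label{sec:results}

\subsection{Containing Maker}

I begin with Breaker. His task does not become harder as $n$ and $L$ grow.

\begin{prop}\label{prop:breaker}
For all $n$ and $L$, and every bias $b\geq2$, Breaker has a strategy on $G(\B_n)$ which ensures that all of Maker's vertices are present in a single scenario.
\end{prop}

\paragraph{Sketching the proof to Proposition \ref{prop:breaker}.} On $\Copy(\B)$, Breaker needs to keep Maker out of one copy, and to contain her inside each of the others. Only her first move in a copy matters for the first task. And he can afford to ignore exactly that move in the second task. So no move has to be answered twice. Vertices added by filling are always present, and need no answer at all.

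\subsection{Colouring the Board}

The harder step is to show that the whole graph needs many colours.

\begin{prop}\label{prop:chromatic}
For all positive integers $k$ and $h$, there are $n$ and $L$ such that $\chi(G(\B_n))>k$. The same $n$ and $L$ work whichever numbers $a\geq2$ of copies are used in the copying operations.
\end{prop}

\paragraph{Sketching the proof to Proposition \ref{prop:chromatic}.} Suppose there is a $k$-colouring, and take a nested chain of copies of $\B_n,\dots,\B_1$. Each scenario has a \emph{depth}, which is the last level of the chain that is on. Take a vector of phases, and rotate all scenarios of depth $e$ by an angle $w_e$. Rotating everything by one half must change the colour. So, by the junta theorem, some level $e$ has a substantial influence on the colour. Only a bounded number of levels can do so.

The starting vector of phases is a sum of noise terms, one per level, each with a weight between zero and one. If a level has full weight, its noise hides everything deeper. The colour then depends on a short list of that level's scenarios, and I choose the next copy in the chain to be off in all of them. So no deeper level is influential. Next, Ramsey's theorem gives a sparse set of levels on which every influential level lies next to a positive weight.

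Finally, draw the weights at random, with each value much less likely than the one just below it. Lowering one weight by a step barely changes the influences, but it leads to a much more likely outcome. Since influential levels are always few, they can only rarely lie next to a positive weight. This is the contradiction.

\subsection{Discussion}

The two propositions together give the main result.

\begin{thm*}
For all positive integers $k$ and $h$ there is a graph $G$ with $\chi(G)>k$, and with no odd cycle shorter than $2h+1$, on which the following holds. For every bias $b\geq2$, Breaker can ensure that Maker's graph has a homomorphism to $C_{2h+1}$.

In particular, the Duffus--\L{}uczak--R\"odl conjecture is false for every $t\geq3$ and $b\geq2$.
\end{thm*}

The bias cannot be lowered. If $b=1$ and $\chi(G)\geq2t+1$, then one of the players ends with a graph that is not $t$-colourable, and the usual strategy-stealing argument shows that Maker can be that player. The conjecture also holds for $t=1$. A graph with $\chi(G)\geq b+2$ has a vertex of degree greater than $b$, and Maker takes this vertex and then a neighbour.

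This leaves $t=2$ with $b\geq2$, where Maker wants an odd cycle. I do not settle that case. The theorem does show that no threshold on $\chi(G)$ lets Maker avoid a homomorphism to any fixed non-bipartite graph, because every such graph contains an odd cycle.

\section{Interpreting features of the construction}\label{sec:interpretation}

\paragraph{The second vertex.} With bias one, Breaker cannot reserve a copy, because Maker can enter each copy as soon as he starts on it. With bias two, he starts on copies faster than she can enter them. One might expect each further level of nesting to need a further increase in the bias. It does not, because the defence of every copy tolerates one unanswered move.

\paragraph{Copying and filling.} Copying $L$ times ensures that no $L$ scenarios cover the board. This rules out the obvious colourings, which give three colours to each of a few scenarios. Filling rules out the others. It supplies a vertex close to every vector of phases, so that an arbitrary colouring can be studied as a Lipschitz function on a torus.

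\paragraph{Weights.} A counterexample cannot owe its chromatic number to a shortage of large independent sets. The following simple observation makes this precise, where $\chi_f$ is the fractional chromatic number.

\begin{rem}\label{rem:fractional}
On every graph $G$, Maker can ensure that her graph needs at least $\chi_f(G)/(b+1)$ colours.
\end{rem}

So the graphs in the theorem have bounded fractional chromatic number. This is why the lower bound follows a single chain of copies that is chosen after seeing the colouring.

\section{Generalising the model}\label{sec:general}

We can replace Breaker by random failures. If vertices fail independently with probability $\varepsilon\leq\frac12$, then the surviving graph needs at least $\chi(G)/2$ colours on average. A weaker assumption is that no set of vertices is more likely to fail in its entirety than it would be under independence. This is all that a union bound over such sets uses. It is not enough to preserve the chromatic number.

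\begin{prop}\label{prop:random}
For all positive integers $k$ and $h$, and all $\varepsilon\in(0,1)$, there are a graph $G$ with $\chi(G)>k$ and a random set $W$ of its vertices such that:

(i) \ $\Prob(U\subseteq W)\leq\varepsilon^{|U|}$ for every set of vertices $U$,

(ii) $G-W$ always has a homomorphism to $C_{2h+1}$.
\end{prop}

Here $W$ is the set of vertices that are absent from a random scenario. The only change to the construction is to use more copies.

\section{Conclusion}\label{sec:conclusion}

This paper has shown that a large chromatic number need not survive a biased division of the vertices. An opponent who takes two vertices per turn can hold Maker to three colours, however many the graph itself needs.

Two questions remain. The first is whether Maker can always claim an odd cycle. My construction cannot rule this out, because the lower bound moves phases gradually around a circle, and the vertices that permit this contain long odd cycles. The second is how small a counterexample can be. The graphs here are enormous, and I have made no attempt to economise.

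\begin{thebibliography}{99}

\bibitem[Austin(2016)]{Austin}
T.~Austin. On the failure of concentration for the $\ell^\infty$-ball. \emph{Israel Journal of Mathematics}, 211:221--238, 2016.

\bibitem[Ben-Or and Linial(1985)]{BL}
M.~Ben-Or and N.~Linial. Collective coin flipping, robust voting schemes and minima of Banzhaf values. In \emph{26th Annual Symposium on Foundations of Computer Science}, pages 408--416, 1985.

\bibitem[Bukh et~al.(2025)]{BKN}
B.~Bukh, M.~Krivelevich, and B.~Narayanan. Colouring random subgraphs. arXiv:2312.08340, version of January 2025.

\bibitem[Chv\'atal and Erd\H{o}s(1978)]{CE}
V.~Chv\'atal and P.~Erd\H{o}s. Biased positional games. \emph{Annals of Discrete Mathematics}, 2:221--229, 1978.

\bibitem[Dinur et~al.(2009)]{DMR}
I.~Dinur, E.~Mossel, and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM Journal on Computing}, 39(3):843--873, 2009.

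\bibitem[Duffus et~al.(1998)]{DLR}
D.~Duffus, T.~\L{}uczak, and V.~R\"odl. Biased positional games on hypergraphs. \emph{Studia Scientiarum Mathematicarum Hungarica}, 34:141--149, 1998.

\bibitem[Ferber et~al.(2013)]{Ferber}
A.~Ferber, R.~Glebov, M.~Krivelevich, H.~Liu, C.~Palmer, T.~Valla, and M.~Vizer. The biased odd cycle game. \emph{Electronic Journal of Combinatorics}, 20(2):P9, 2013.

\bibitem[Friedgut(1998)]{Friedgut}
E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica}, 18(1):27--35, 1998.

\bibitem[Hefetz et~al.(2014)]{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c, and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.

\bibitem[Nguyen and Walczak(2026)]{NW}
T.~Nguyen and B.~Walczak. On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs. arXiv:2609.40192, 2026.

\bibitem[OpenAI(2026)]{OpenAI}
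OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, 2026.

\bibitem[Steiner(2026)]{Steiner}
R.~Steiner. Locally bipartite subgraphs via multicolor Ramsey numbers. arXiv:2608.02522, 2026.

\end{thebibliography}

\newpage
\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\section{Proofs}\label{sec:proofs}

\paragraph{A technical tool.} Cubes $[0,1]^m$ and tori $\T^m$ carry the uniform measure and the maximum metric. If $F$ is $A$-Lipschitz on a cube, then it is differentiable almost everywhere by Rademacher's theorem. Differentiating in the direction of the signs of its partial derivatives gives
\begin{align}\label{eq:gradient}
\sum_{e}|\partial_eF|\leq A\qquad\text{almost everywhere.}
\end{align}

\begin{lem}[\citealp{Austin}]\label{lem:junta}
For all $A,\eta>0$ there is a positive integer $J(A,\eta)$ with the following property. For every $m$ and every $A$-Lipschitz $F:[0,1]^m\to[0,1]$, there is a function $\tilde F$ of at most $J(A,\eta)$ coordinates with $\E|F-\tilde F|\leq\eta$.
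\end{lem}

\noindent\emph{Proof.} For convenience, I deduce this from the theorem of \citet{Friedgut}. The \emph{total influence} of a Boolean function on a discrete cube is the sum, over all bits, of the probability that flipping the bit changes its value. Friedgut's theorem says that a Boolean function of total influence at most $K$ agrees, outside a set of measure at most $\gamma$, with a Boolean function of a number of bits bounded in terms of $K$ and $\gamma$ alone.

Take $R=2^u$ with $(A+2)/R\leq\eta$. Let $\bar F$ be the average of $F$ on cells of side $1/R$, so that $|F-\bar F|\leq A/R$. View $\bar F$ as a function of the first $u$ binary digits of each coordinate. Flipping one digit of coordinate $e$ changes $\bar F$ by at most $\E|\partial_eF|$ on average. By \eqref{eq:gradient}, these average changes sum to at most $uA$. Their sum is also the integral over $\alpha\in[0,1]$ of the total influence of $\mathbf 1\{\bar F>\alpha\}$. So for each $j\in[R]$ there is an $\alpha_j\in(\frac{j-1}{R},\frac jR)$ at which this total influence is at most $RuA$. The average of the $R$ functions $\mathbf 1\{\bar F>\alpha_j\}$ is within $1/R$ of $\bar F$. Apply Friedgut's theorem to each of them with $\gamma=1/R$. \hfill\qed

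\subsection*{Proof of Remark \ref{rem:cycle}}

Let $m=2h+1$, and send a vertex with phase $\phi\in[0,1)$ to $\lfloor m\phi\rfloor\in\mathbb{Z}_m$. We have $2/M=1/(2m)$. So if adjacent vertices have phases $\phi$ and $\phi'$, then \eqref{eq:edges} puts $m(\phi-\phi')$ in $[h,h+1]$ modulo $m$. Their images therefore differ by $h$ or by $h+1\equiv-h$. Since $h$ is coprime to $m$, joining the elements of $\mathbb{Z}_m$ that differ by $\pm h$ gives an $m$-cycle. \hfill\qed

\subsection*{Proof of Proposition \ref{prop:breaker}}

A \emph{defence} of a board is a rule of the following kind. After each of Maker's moves \emph{except her first}, it reserves at most two vertices that she does not own. And, provided she never takes a reserved vertex, there is at all times a scenario in which all of her vertices are present. It is enough to show that $\B_n$ has a defence. Breaker can then claim each reserved vertex that he does not already own, and use his other moves arbitrarily.

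The board with no vertices has a defence. A defence of $\B$ gives a defence of $\Fill(\B)$, by ignoring moves on the new vertices. So suppose that $\B$ has a defence, list its vertices as $v_1,\dots,v_m$, and consider $\Copy(\B)$. Call a move \emph{opening} if it is Maker's first move in some copy, and call a copy \emph{untouched} if she has not moved in it.

\paragraph{Step 1: Moves that are not opening.} Answer these using the defence of $\B$ in the copy concerned. That defence does not need to answer her first move there. So at all times, each copy has a scenario of $\B$ in which all of her vertices in that copy are present.

\paragraph{Step 2: Opening moves.} Ignore the first opening move, which is her first move overall. This leaves $3^m$ untouched copies. Divide the later opening moves into stages $j=1,\dots,m$, where stage $j$ lasts for $q=3^{m-j}$ of them. Stage $j$ begins with $3q$ untouched \emph{candidate} copies, in each of which $v_1,\dots,v_{j-1}$ are reserved.

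After each opening move in stage $j$, select two untouched candidates that have not yet been selected in this stage, and reserve $v_j$ in both. This is possible: after the $i$-th opening move of the stage, at least $3q-i-2(i-1)\geq2$ candidates are available. By the end of the stage $2q$ candidates have been selected, and at least $q$ of them are untouched. Take $q$ of these as the candidates for the next stage.

There is an untouched copy throughout every stage. After stage $m$ there is an untouched copy in which every vertex is reserved, and it stays untouched.

\paragraph{Putting things together.} At any time, switch off an untouched copy and give each other copy the scenario from Step 1. This is a scenario of $\Copy(\B)$ in which all of Maker's vertices are present. No move is answered in both steps, so at most two vertices are reserved per move. \hfill\qed

\subsection*{A Lemma on switching off copies}

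The board $\Copy^L(\B)$ is made of copies of $\B$, each reached through $L$ successive choices of an index. A scenario switches such a copy \emph{off} if we meet the entry $\bot$ when following these indices. Otherwise the copy is \emph{on}, and receives a scenario of $\B$.

\begin{lem}\label{lem:off}
For any set of at most $L$ scenarios of $\Copy^L(\B)$, some copy of $\B$ is off in all of them.
\end{lem}

\noindent\emph{Proof.} Use induction on $L$. There is nothing to prove if the set is empty, which covers $L=0$. Otherwise, choose a copy of $\Copy^{L-1}(\B)$ that is off in one of the scenarios. The scenarios in which this copy is on give it at most $L-1$ scenarios of its own. Apply the induction hypothesis to those. \hfill\qed

\subsection*{A Lemma on influential coordinates}

For $H:[0,1]^n\to[0,1]$, let $\Inf_e(H)=\E|H(w)-H(w^{(e)})|$, where $w$ is uniform and $w^{(e)}$ is obtained by drawing coordinate $e$ afresh. Define
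\begin{align}\label{eq:c}
c=\frac{1}{4k\,J(M,\frac1{8k})}.
\end{align}
This constant does not depend on $n$.

\begin{lem}\label{lem:influence}
Let $H,H':[0,1]^n\to[0,1]$ be $M$-Lipschitz. Then:

(i) \ \ $\sum_e\Inf_e(H)\leq M$,

(ii) \ $|\Inf_e(H)-\Inf_e(H')|\leq2\,\E|H-H'|$ for every $e$,

(iii) if $\E|H-\E H|\geq\frac1{2k}$, then $\Inf_e(H)\geq c$ for some $e$.
\end{lem}

\noindent\emph{Proof.} Integrating along coordinate $e$ gives $\Inf_e(H)\leq\E|\partial_eH|$, so (i) follows from \eqref{eq:gradient}. Part (ii) is the triangle inequality.

For (iii), let $S$ be the set of coordinates given by Lemma \ref{lem:junta} with error $\frac1{8k}$. Let $w$ and $w'$ be independent and uniform. Let $w''$ agree with $w$ on $S$ and with $w'$ elsewhere. Then $\E|H(w)-H(w'')|\leq\frac1{4k}$. Changing the coordinates in $S$ one at a time gives $\E|H(w'')-H(w')|\leq\sum_{e\in S}\Inf_e(H)$. Also $\E|H(w)-H(w')|\geq\E|H-\E H|\geq\frac1{2k}$, by Jensen's inequality. So the influences in $S$ sum to at least $\frac1{4k}$, and one of them is at least $c$. \hfill\qed

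\subsection*{A Lemma on sparse sets of levels}

Given $N$ and $n$, a \emph{pattern} is a vector $\tau\in\{0,1,\dots,N\}^n$.

\begin{lem}\label{lem:ramsey}
For all positive integers $N$, $C$ and $s\geq2$, there is an $n$ with the following property. Suppose each pattern $\tau$ is assigned a set $P(\tau)\subseteq[n]$ of size at most $C$. Then there is a set $B=\{p_1<\dots<p_s\}\subseteq[n]$ such that, for every pattern $\tau$ that is zero outside $B$ and every $j<s$,
\[
\tau_{p_j}=\tau_{p_{j+1}}=0\quad\Longrightarrow\quad P(\tau)\cap[p_j,p_{j+1}]=\emptyset.
\]
\end{lem}

\noindent\emph{Proof.} For $Q=\{q_1<\dots<q_s\}\subseteq[n]$ and $\sigma\in\{0,\dots,N\}^s$, let $\sigma^Q$ be the pattern that has $\sigma_i$ in position $q_i$ and zero elsewhere. The \emph{type} of $Q$ is the set of pairs $(\sigma,j)$, with $j<s$, such that $\sigma_j=\sigma_{j+1}=0$ and $P(\sigma^Q)$ meets $[q_j,q_{j+1}]$. The number of possible types depends only on $N$ and $s$. By Ramsey's theorem, if $n$ is large enough in terms of $N$, $C$ and $s$, then there is a set $R\subseteq[n]$ of size $s+2C$ whose $s$-element subsets all have the same type.

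Suppose this type contains a pair $(\sigma,j)$. Fix the first $j-1$ and the last $s-j-1$ elements of $R$. Split the remaining $2C+2$ elements into $C+1$ consecutive pairs. Adding any one pair to the fixed elements gives an $s$-element set $Q$. All of these sets give the same pattern $\sigma^Q$, because $\sigma_j=\sigma_{j+1}=0$. So $P(\sigma^Q)$ meets $C+1$ disjoint intervals, which is impossible. The common type is therefore empty, and any $s$ elements of $R$ can serve as $B$. \hfill\qed

\subsection*{Proof of Proposition \ref{prop:chromatic}}

I first fix the constants. Take $c$ from \eqref{eq:c}, and let
\[
N=\Big\lceil\frac{4kM}{c}\Big\rceil,\qquad
C=\Big\lceil\frac{4k}{c}\Big\rceil\Big\lceil\frac{2kM}{c}\Big\rceil,\qquad
\lambda=\frac{c}{18kM},\qquad
Z=\sum_{u=0}^N\lambda^u.
\]
Choose $s\geq2$ with $(1-\lambda^N/Z)^s\leq\frac12$, and take $n$ from Lemma \ref{lem:ramsey}. Finally, let
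\[
\eta=\frac{c}{4k\,n^3(N+1)^n},\qquad L=k\,n\,(N+1)^n\,J(nM,\eta).
\]
None of these depends on the numbers of copies. Let $X$ be the set of scenarios of $\B_n$. Suppose, for a contradiction, that $G(\B_n)$ has a proper colouring with colours in $[k]$.

\paragraph{Step 1: Chains of copies.} A \emph{chain} is a sequence $K_1\supset K_2\supset\dots\supset K_n$, where $K_1=\B_n$ and $K_{i+1}$ is one of the copies of $\B_{n-i}$ from which $K_i$ is built. I choose a particular chain in Step 4.

Let $Y_i$ be the set of scenarios of $K_i$, viewed as a board in its own right. Let $D_i\subseteq X$ be the set of scenarios in which $K_2,\dots,K_i$ are all on, so that $X=D_1\supseteq\dots\supseteq D_n$. Each $x\in D_i$ gives $K_i$ a scenario $\pi_i(x)\in Y_i$. The \emph{depth} of $x\in X$ is $\dep(x)=\max\{i:x\in D_i\}$. Three facts follow directly from the construction.
\begin{itemize}
\item[(a)] Every vertex $v$ of $K_i$ has $D_v\subseteq D_i$.
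\item[(b)] For every $f:Y_i\to\Gamma$, some vertex $v$ of $K_i$ has $D_v=D_i$ and $f_v=f\circ\pi_i$.
\item[(c)] For $x\in D_i$, the scenario $\xi=\pi_i(x)$ determines $\dep(x)$, and also $\pi_j(x)$ for $i\leq j\leq\dep(x)$.
\end{itemize}
The quantities in (c) are read off from $\xi$ itself, so I also write $\dep(\xi)$ and $\pi_j(\xi)$ for any $\xi\in Y_i$.

\paragraph{Step 2: Colours as Lipschitz functions.} For $\theta\in\T^X$ and a vertex $v$, let
\[
\rho(\theta,v)=\max_{x\in D_v}\|\theta(x)-f_v(x)\|.
\]
For $i\in[n]$ and $\ell\in[k]$, let $F_{i,\ell}(\theta)$ be the maximum of $0$ and the numbers $1-M\rho(\theta,v)$, over all vertices $v$ of $K_i$ that have colour $\ell$. This function is $M$-Lipschitz and takes values in $[0,1]$. By (a), it depends only on the coordinates in $D_i$. Since the copies are nested,
\begin{align}\label{eq:monotone}
F_{1,\ell}\geq F_{2,\ell}\geq\dots\geq F_{n,\ell}.
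\end{align}
Write $\theta+\frac12$ for the result of adding $\frac12$ to every coordinate. I claim that
\begin{align}\label{eq:antipodal}
F_{i,\ell}(\theta)\,F_{i,\ell}(\theta+\tfrac12)=0\qquad\text{for all }\theta.
\end{align}
If not, there are vertices $u$ and $v$ of colour $\ell$ with $\rho(\theta,u)<1/M$ and $\rho(\theta+\frac12,v)<1/M$. They satisfy \eqref{eq:edges}. They are distinct, because $D_u\neq\emptyset$ and $2/M<\frac12$. So they are adjacent, which contradicts the colouring being proper.

\paragraph{Step 3: Patterns and influences.} Take \emph{noise} vectors $z_j\in[0,1]^{Y_j}$ for $j\in[n]$. For a pattern $\tau$ and $w\in[0,1]^n$, define $\theta_{\tau,w}\in\T^X$ by
\begin{align}
\theta_{\tau,w}(x)=w_{\dep(x)}+\sum_{j=1}^{\dep(x)}\frac{\tau_j}{N}\,z_j(\pi_j(x))\pmod 1.
\end{align}
Let $H_{\tau,i,\ell}(w)=F_{i,\ell}(\theta_{\tau,w})$, which is $M$-Lipschitz in $w$. The influence of level $e$ is
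\[
I_e(\tau,i)=\sum_{\ell=1}^k\Inf_e(H_{\tau,i,\ell}).
\]
For every chain and every choice of noise, these numbers have the following properties.
\begin{itemize}
\item[(I1)] $\sum_eI_e(\tau,i)\leq kM$.
\item[(I2)] $I_e(\tau,i)=0$ whenever $e<i$.
\item[(I3)] Lowering one entry of $\tau$ by one changes each $I_e(\tau,i)$ by at most $c/2$.
\item[(I4)] If $\tau_j=0$ for all $j<i$, then $I_e(\tau,i)\geq c$ for some $e$.
\end{itemize}
Property (I1) follows from Lemma \ref{lem:influence}(i). Property (I2) holds because every scenario in $D_i$ has depth at least $i$. For (I3), the change moves $\theta_{\tau,w}$ by at most $1/N$, and so moves each $H_{\tau,i,\ell}(w)$ by at most $M/N$. By Lemma \ref{lem:influence}(ii), it moves $I_e(\tau,i)$ by at most $2kM/N\leq c/2$.

For (I4), fact (c) shows that the restriction of $\theta_{\tau,w}$ to $D_i$ is a function of $\pi_i(x)$. Round this function to the nearest points of $\Gamma$. By (b), this gives a vertex $v$ of $K_i$ with $\rho(\theta_{\tau,w},v)\leq\frac1{2M}$. So $\sum_\ell H_{\tau,i,\ell}(w)\geq\frac12$ for every $w$, and some $H=H_{\tau,i,\ell}$ has $\E H\geq\frac1{2k}$. Adding $\frac12$ to every coordinate of $w$, modulo one, preserves the uniform measure and adds $\frac12$ to $\theta_{\tau,w}$. So \eqref{eq:antipodal} gives
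\[
2\,\E H=\E\big|H(w)-H(w+\tfrac12)\big|\leq2\,\E|H-\E H|.
\]
Lemma \ref{lem:influence}(iii) now gives (I4).

\paragraph{Step 4: Choosing the chain.} Suppose that $K_1,\dots,K_r$ have been chosen, where $r<n$. These determine $F_{i,\ell}$ for $i\leq r$, and they determine $\dep(x)$ for $x\notin D_r$. For $\sigma\in\{0,\dots,N\}^{r-1}$, define a point $\Psi_{r,\sigma}\in\T^X$ as a function of the variables $z_1,\dots,z_{r-1}$, the variables $w_1,\dots,w_{r-1}$, and a further vector $y\in[0,1]^{Y_r}$:
\[
\Psi_{r,\sigma}(x)=\sum_{j<r:\;x\in D_j}\frac{\sigma_j}{N}\,z_j(\pi_j(x))+
\begin{cases}
y(\pi_r(x))&\text{if }x\in D_r,\\
w_{\dep(x)}&\text{if }x\notin D_r,
\end{cases}
\pmod 1.
\]
Each coordinate is a sum of at most $n$ variables with coefficients in $[0,1]$. So $F_{i,\ell}(\Psi_{r,\sigma})$ is an $nM$-Lipschitz function on a cube. For every $\sigma$, every $i\leq r$ and every $\ell$, use Lemma \ref{lem:junta} to fix an approximation to this function that has error at most $\eta$ and uses at most $J(nM,\eta)$ variables.

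Let $\Lambda_r$ be the set of $\xi\in Y_r$ for which some approximation uses the variable $y(\xi)$. Then $|\Lambda_r|\leq L$. Filling does not change the set of scenarios. So by Lemma \ref{lem:off}, we can choose $K_{r+1}$ to be off in every scenario in $\Lambda_r$. This gives
\begin{align}\label{eq:dead}
\dep(\xi)=r\qquad\text{for all }\xi\in\Lambda_r.
\end{align}

\paragraph{Step 5: Choosing the noise.} I claim that, for this chain, the noise can be fixed so that one further property holds.
\begin{itemize}
\item[(I5)] If $\tau_r=N$ and $i\leq r<e$, then $I_e(\tau,i)<c$.
\end{itemize}
Draw $z_1,\dots,z_n$ and $w$ independently and uniformly, and fix $\tau,r,i,e$ as in (I5). Let $\sigma=(\tau_1,\dots,\tau_{r-1})$. Since $\tau_r=N$, we have $\theta_{\tau,w}=\Psi_{r,\sigma}$ when $y\in[0,1)^{Y_r}$ is given by
\[
y(\xi)=z_r(\xi)+w_{\dep(\xi)}+\sum_{j=r+1}^{\dep(\xi)}\frac{\tau_j}{N}\,z_j(\pi_j(\xi))\pmod 1.
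\]
Conditional on $w$ and on all $z_j$ with $j\neq r$, the vector $y$ is a translate of $z_r$ modulo one, and so is uniform. The arguments of $\Psi_{r,\sigma}$ are therefore jointly uniform. The same is true when $w$ is replaced by $w^{(e)}$.

Because $e>r$, this replacement changes only the arguments $y(\xi)$ with $\dep(\xi)=e$. By \eqref{eq:dead}, none of the approximations chosen at level $r$ uses any of them. Each approximation thus takes the same value before and after the replacement. It follows that
\[
\E\big|H_{\tau,i,\ell}(w)-H_{\tau,i,\ell}(w^{(e)})\big|\leq2\eta\qquad\text{for every }\ell,
\]
where the expectation includes the noise. So the expected value of $I_e(\tau,i)$ is at most $2k\eta$.

There are at most $n^3(N+1)^n$ choices of $(\tau,r,i,e)$. The sum of $I_e(\tau,i)$ over all of them has expectation at most $c/2$. Fix noise for which this sum is at most $c/2$. Then (I5) holds.

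\paragraph{Step 6: Few levels are influential.} For each pattern $\tau$, let
\[
P(\tau)=\{e\in[n]:I_e(\tau,i)\geq c\text{ for some }i\in[n]\}.
\]
I claim that $|P(\tau)|\leq C$. Let $\mu_i=\sum_\ell\E H_{\tau,i,\ell}\in[0,k]$, where expectations are now over $w$ alone. By \eqref{eq:monotone},
\[
\sum_\ell\E|H_{\tau,i,\ell}-H_{\tau,i',\ell}|=|\mu_i-\mu_{i'}|.
\]
Split $[0,k]$ into $\lceil4k/c\rceil$ intervals of length at most $c/4$. Group the indices $i$ by the interval that contains $\mu_i$, and pick one representative from each non-empty group. If $I_e(\tau,i)\geq c$, then Lemma \ref{lem:influence}(ii) gives $I_e(\tau,i')\geq c/2$ for the representative $i'$ of $i$. By (I1), each representative has at most $2kM/c$ such levels $e$. This proves the claim.

Now take $B=\{p_1<\dots<p_s\}$ from Lemma \ref{lem:ramsey}.

\paragraph{Step 7: An influential level lies next to a positive weight.} From here on, consider only patterns that are zero outside $B$. Put $p_0=p_1$ and $p_{s+1}=p_s$. Call an index $j\in[s]$ \emph{$\alpha$-marked} for $\tau$ if $I_e(\tau,p_1)\geq\alpha$ for some $e\in[p_{j-1},p_{j+1}]$. Each level lies in at most three of these intervals. So by (I1),
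\begin{align}\label{eq:few}
\text{every pattern has at most }6kM/c\text{ indices that are }(c/2)\text{-marked.}
\end{align}

Suppose that $\tau_r=N$ for some $r\in B$. By (I4), there is an $e$ with $I_e(\tau,p_1)\geq c$. By (I2) and (I5), we have $p_1\leq e\leq r\leq p_s$. So $e\in[p_j,p_{j+1}]$ for some $j<s$, and both $j$ and $j+1$ are $c$-marked. Since $e\in P(\tau)$, the choice of $B$ means that $\tau_{p_j}$ and $\tau_{p_{j+1}}$ are not both zero. So every pattern with an entry equal to $N$ has a $c$-marked index $j$ with $\tau_{p_j}>0$.

\paragraph{Putting things together.} Draw the entries $\tau_{p_1},\dots,\tau_{p_s}$ independently, each taking the value $u\in\{0,\dots,N\}$ with probability $\lambda^u/Z$. By the choice of $s$, some entry equals $N$ with probability at least $\frac12$.

Fix $j$, and suppose that $j$ is $c$-marked for $\tau$ and that $\tau_{p_j}>0$. Lower $\tau_{p_j}$ by one to get a pattern $\tau'$. By (I3), $j$ is $(c/2)$-marked for $\tau'$. The map $\tau\mapsto\tau'$ is injective, and the probability of $\tau$ is $\lambda$ times that of $\tau'$. Combining this with Step 7 and \eqref{eq:few} gives
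\[
\frac12\;\leq\;\sum_{j=1}^s\Prob\big(j\text{ is }c\text{-marked and }\tau_{p_j}>0\big)
\;\leq\;\lambda\sum_{j=1}^s\Prob\big(j\text{ is }(c/2)\text{-marked}\big)
\;\leq\;\lambda\cdot\frac{6kM}{c}=\frac13.
\]
This contradiction shows that $G(\B_n)$ has no proper $k$-colouring. \hfill\qed

\subsection*{Proof of the Theorem}

Take $G=G(\B_n)$, with $n$ and $L$ from Proposition \ref{prop:chromatic}. Then $\chi(G)>k$. By Proposition \ref{prop:breaker} and Remark \ref{rem:cycle}, Breaker can ensure that Maker's graph has a homomorphism to $C_{2h+1}$, and so is $3$-colourable.

It remains to exclude short odd cycles in $G$. The board $\B_1$ has $M$ vertices, so every copying operation uses more than $3^M$ copies. A set of at most $3^M$ vertices misses one of these copies, which we can switch off. By induction over the operations, any such set is present in a common scenario. An odd cycle shorter than $2h+1$ would therefore have a homomorphism to $C_{2h+1}$, which is impossible. \hfill\qed

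\subsection*{Proof of Remark \ref{rem:fractional}}

By linear programming duality, there are non-negative vertex weights with total $\chi_f(G)$ under which every independent set has weight at most one. Maker always takes a heaviest unclaimed vertex. She then gets at least a fraction $1/(b+1)$ of the weight claimed in each round. So her vertices cannot be covered by fewer than $\chi_f(G)/(b+1)$ independent sets. \hfill\qed

\subsection*{Proof of Proposition \ref{prop:random}}

Take $n$ and $L$ from Proposition \ref{prop:chromatic}. I choose the number of copies in each operation in turn. At each step I maintain a random scenario and a number $\alpha\in(0,\varepsilon)$ such that the set $W$ of absent vertices satisfies $\Prob(U\subseteq W)\leq\alpha^{|U|}$ for all $U$. For $\B_1$, the set $W$ is empty and $\alpha=\varepsilon/2$ will do. Filling does not change $W$.

Now take $a$ copies of a board with $m$ vertices. Switch off one copy chosen uniformly at random, and give the others independent random scenarios. A set $U$ meets the switched-off copy with probability at most $|U|/a$, and has at most $m$ vertices in it. So
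\[
\Prob(U\subseteq W)\leq\alpha^{|U|}\Big(1+\frac{|U|}{a}\,\alpha^{-m}\Big)\leq\Big(\alpha+\frac{\alpha^{1-m}}{a}\Big)^{|U|}.
\]
Choose $a\geq2$ large enough that $\alpha+\alpha^{1-m}/a<\varepsilon$, and use this number as the new $\alpha$. At the end of the construction we have (i). Remark \ref{rem:cycle} gives (ii), and Proposition \ref{prop:chromatic} gives $\chi(G)>k$. \hfill\qed

\end{document}
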